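\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{thrmA}{Theorem A}
\newtheorem*{coroB}{Corollary B}
\newtheorem*{thrmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand\op{\mathbin{\triangleright}}
\newcommand\act{\mathbin{\scriptstyle\bullet}}
\newcommand\ad{\mathrm{ad}}
\newcommand\Ack{\mathrm{Ack}}
\newcommand\ord{\mathrm{ord}}
\newcommand\OO{\mathcal{O}}
\newcommand\one{\vec{1}}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title[Braid invariants from Laver tables]{Braid invariants from Laver tables:\\ completeness and obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strength of the topological invariants attached to Laver tables. The cocycle invariants of Dehornoy and Lebed are complete invariants of positive braids if and only if the periods of the tables are unbounded. Under Axiom~I3, completeness is therefore true, but unprovable in Peano arithmetic, already for three strands. We bound the size of the table needed to separate two braids, from above and from below, by the same fast-growing function. On the other hand, the state sums are trivial for knots, and the $R$-matrix of a nontrivial Laver table has no invertible deformation.
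\end{abstract}

\maketitle

For $n\ge0$, the Laver table $A_n$ is the set $\{1,\dots,2^n\}$ with the only operation $\op$ that satisfies $x\op1\equiv x+1 \bmod 2^n$ and
\begin{equation}
\tag{$LD$}
x\op(y\op z)=(x\op y)\op(x\op z).
\end{equation}
Its rows are periodic. Laver~\cite{Lav} deduced from the large cardinal axiom~I3 that the period $\pi_n(1)$ of the first row tends to infinity with~$n$. Because of $(LD)$, the monoid $B_m^+$ of positive $m$-strand braids acts on $A_n^m$ by
$$(\dots,a_i,a_{i+1},\dots)\act\sigma_i=(\dots,a_i\op a_{i+1},a_i,\dots).$$

Free selfdistributive structures led to the ordering of braids~\cite{D94}, and Dehornoy~\cite{Dsur} proposed a similar programme for Laver tables, based on colourings, cocycles and $R$-matrices. As a first step, Dehornoy and Lebed~\cite{DL} found all $2$- and $3$-cocycles of~$A_n$, each of which defines an invariant of coloured positive braids. Lebed~\cite{Leb} then computed the cohomology in all degrees. These works leave open which braids the invariants distinguish, and whether they lead to invariants of knots. We address both questions here.

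The answer to the first one involves the following function. Define right powers by $a^{[1]}=a$ and $a^{[k+1]}=a\op a^{[k]}$, and put
$$F(k)=\sup\{\,n \mid 1^{[k+1]}=2^n \text{ holds in } A_n\,\}\ \in\ \mathbb N\cup\{\infty\}.$$
Under~I3, this is Dougherty's function counting critical points. Its first values are $0,1,2,4$, and then $F(4)>\Ack(9,\Ack(8,\Ack(8,254)))$, see \cite{Dou,DJ}. Qi~\cite{Qi} showed that $F$ dominates every computable function that is provably total in Peano arithmetic.

Say that $A_n$ \emph{separates} two positive braids if they act differently on~$A_n^m$, or if some $2$- or $3$-cocycle invariant of~$A_n$ differs on them for some input colours. We write $\Delta$ for the half-twist of~$B_m^+$ and $\one$ for $(1,\dots,1)$.

\begin{thrmA}
Let $m\ge2$.

\textup{(i)} Assume $n>F(m(\ell+1))$. Then $\beta\mapsto\one\act\beta$ is injective on the left divisors of~$\Delta^\ell$, and it carries the Dehornoy order to the lexicographic order of $\{1,\dots,2^n\}^m$. Any two distinct such braids are distinguished by a $3$-cocycle invariant of~$A_n$, with all input colours equal to~$1$.

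\textup{(ii)} Assume $n\le F(k)+1$. If $\beta$ and $\beta'$ in~$B_m^+$ have the same length and the same permutation, then $A_n$ does not separate $\Delta^{2k+2}\beta$ from $\Delta^{2k+2}\beta'$.
\end{thrmA}

So, for $m\ge3$ and $\ell\ge4$, the index $N$ of the first table that separates all left divisors of~$\Delta^\ell$ satisfies
$$F(\lfloor \ell/2\rfloor-2)+2\ \le\ N\ \le\ F(m(\ell+1))+1.$$
For example, the $3$-strand braids $\Delta^{10}\sigma_1^2$ and $\Delta^{10}\sigma_2^2$, which have $32$ crossings, are not separated by any $A_n$ with $n\le F(4)+1$. Theorem~A uses no large cardinal, and neither does the equivalence in the next statement.

\begin{coroB}
The following are equivalent:

\textup{(a)} the period $\pi_n(1)$ tends to infinity with~$n$;

\textup{(b)} for every $m$, the action of $B_m^+$ on the disjoint union of the sets $A_n^m$ is faithful;

\textup{(c)} the $2$-cocycle invariants of Laver tables form a complete invariant of positive braids;

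\textup{(d)} the $3$-cocycle invariants of Laver tables form a complete invariant of positive braids;

\textup{(e)} for every $k$, some Laver table separates $\Delta^{2k}\sigma_1^2$ from $\Delta^{2k}\sigma_2^2$ in~$B_3^+$.

\noindent
Under Axiom~\textup{I3}, these statements are true, and none of them is provable in Peano arithmetic.
\end{coroB}

The implication from (a) to (b) can be obtained by combining Laver's freeness theorem~\cite{Lav,DJ} with~\cite{D94}. What is new is the converse, the statements about cocycles, and the bounds.

There are two standard ways of passing from braids to links. One can sum over the colourings of a closed braid~\cite{CJKLS}. One can also deform the linear map $R_0\colon a\otimes b\mapsto(a\op b)\otimes a$, as Eisermann does for racks~\cite{Eis1,Eis2}, and here one would need the result to be invertible. For Laver tables, both methods fail.

\begin{thrmC}
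\textup{(i)} The closure of a positive braid~$\beta$ has exactly $\sum_I(2^n-1)^{|I|}$ colourings by~$A_n$, where $I$ ranges over the sets of components that cross neither themselves nor one another. The weight of such a colouring for a $2$- or $3$-cocycle depends only on the cocycle and the length of~$\beta$. In particular, if $m\ge2$ and the closure is a knot, there is just one colouring.

\textup{(ii)} For $n\ge1$, every formal deformation of~$R_0$ that satisfies the Yang--Baxter equation has a kernel of rank at least $2^n-1$. Over an algebraically closed field, $R_0$ is not in the Zariski closure of the set of invertible solutions.
\end{thrmC}

We do not decide whether (a) can be proved in~ZFC, and Theorem~C says nothing about constructions other than the two it mentions.

Section~\ref{S:Val} sets up a calculus of valuations in~$A_n$, and Section~\ref{S:Coc} identifies the information carried by cocycles. The two halves of Theorem~A are proved in Sections~\ref{S:Sep} and~\ref{S:Sat}, the latter ending with Corollary~B. Sections~\ref{S:Link} and~\ref{S:Def} contain the two halves of Theorem~C.

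\section{Valuations in Laver tables}
\label{S:Val}

We write $e$ for the element $2^n$ of~$A_n$. The following facts go back to Laver; see \cite[Chapter~X]{Dbook} or \cite[Section~1 and Lemma~4.6]{DL}.
\begin{itemize}
\item An operation on $\{1,\dots,N\}$ satisfying $(LD)$ and $x\op1\equiv x+1\bmod N$ exists only if $N$ is a power of~$2$, and it is then unique.
\item One has $e\op b=b$, $a\op e=e$ and $(2^n-1)\op b=e$. For $a\ne e$, one has $a\op b>a$.
\item The row of $a$ increases until it reaches~$e$, and then repeats. Its period $\pi_n(a)$ is a power of~$2$.
\item For $j\le n$, reduction modulo $2^j$ is a homomorphism from $A_n$ to~$A_j$. Writing $\pi_j(a)$ for the period of the image of~$a$, one has $\pi_{j+1}(a)\le2\pi_j(a)$ for $j<n$.
\item There is a monoid operation $\circ$ on~$A_n$, with unit~$e$, that satisfies $(a\circ b)\op c=a\op(b\op c)$ and $a\circ b=(a\op b)\circ a$.
\end{itemize}

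For $a$ in~$A_n$, let $v(a)$ be the largest $i\le n$ such that $2^i$ divides~$a$. Thus $v(a)=n$ means $a=e$. Define a map $\hat a$ from $\{0,\dots,n\}$ to itself by $\hat a(i)=v(a\op2^i)$. It is the finite counterpart of the action of an elementary embedding on critical points. The two lemmas of this section belong to the standard theory~\cite{DJ,Dra,Dbook}, but we prove them in the form we need.

\begin{lemm}
\label{L:Val}
Let $a,b$ belong to~$A_n$.

\textup{(i)} We have $v(a\op b)=\hat a(v(b))$, and $\widehat{a\circ b}$ is the composite $\hat a\hat b$.

\textup{(ii)} The map $\hat a$ is nondecreasing, and $\hat a(i)\ge i$ holds for all~$i$. For $i<n$, we have $\hat a(i)>i$ if and only if $v(a)\le i$.

\textup{(iii)} For $i<n$, we have $\hat a(i+1)\ge\min(n,\hat a(i)+1)$.

\textup{(iv)} We have $v(a\circ b)=\min(v(a),v(b))$.
\end{lemm}

\begin{proof}
Let $j\le n$. Reducing modulo $2^j$, we see that $v(a\op b)\ge j$ holds if and only if $\pi_j(a)$ divides~$b$. This depends on $b$ only through~$v(b)$, which proves~(i), and it gives
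\begin{equation}
\label{E:Per}
\hat a(i)\ge j\quad\Longleftrightarrow\quad\pi_j(a)\le2^i.
\end{equation}
So $\hat a$ is nondecreasing, and $\pi_i(a)\le2^i$ yields $\hat a(i)\ge i$. In~$A_{i+1}$, every row except the last omits the value~$1$, so only the last row has period $2^{i+1}$. Taking $j=i+1$ in~\eqref{E:Per} completes~(ii). Point~(iii) follows from~\eqref{E:Per} and $\pi_{j+1}(a)\le2\pi_j(a)$. Finally, by~(ii), $v(a)$ is the least point moved by~$\hat a$, or $n$ if there is none, and $\hat a\hat b$ moves $i$ if and only if $\hat a$ or $\hat b$ does. This gives~(iv).
\end{proof}

Points (i) and (ii) have the following consequence, which we use repeatedly:
\begin{equation}
\label{E:Factor}
p=u\circ w\quad\text{implies}\quad\hat u\le\hat p\ \text{ and }\ \hat w\le\hat p.
\end{equation}
Reduction modulo $2^j$ preserves right powers of~$1$, so in~$A_n$ we have
\begin{equation}
\label{E:F}
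\hat1^{\,k}(0)=v(1^{[k+1]})=\min(n,F(k)).
\end{equation}
Suppose that $F(k)$ is finite. By Lemma~\ref{L:Val}(ii), we have $F(k+1)>F(k)$. By \eqref{E:Per} and~\eqref{E:F}, for $n\ge F(k)$, the inequality $n\le F(k+1)$ is equivalent to $\pi_n(1)\le2^{F(k)}$. Hence \emph{$\pi_n(1)$ tends to infinity if and only if all values of $F$ are finite}.

We shall need to know that no element is slower than~$1$.

\begin{lemm}
\label{L:Slow}
For all $p$ in~$A_n$ and $k\ge0$, we have $\hat p^{\,k}(v(p))\ge\min(n,F(k))$.
\end{lemm}

\begin{proof}
The left side is $v(p^{[k+1]})$. After reducing modulo a power of~$2$, we may assume $n\le F(k)$, and we must prove $p^{[k+1]}=e$.

Put $p_1=p$ and $p_{r+1}=p_r\op p$. This sequence increases until it reaches~$e$, say at the index $N\le2^n$, and then $p_{N+1}=p_1$. We claim that, for $r<N$ and $s\le N$, the product $p_r\op p_s$ is some $p_{r'}$ with $r<r'\le N$. We use induction on decreasing~$r$ and, for fixed~$r$, on increasing~$s$. The case $s=1$ is clear. If $p_r\op p_s=p_{r'}$, then $(LD)$ gives $p_r\op p_{s+1}=p_{r'}\op p_{r+1}$. This is $p_{r+1}$ for $r'=N$, and it is covered by the induction hypothesis otherwise.

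So $\{p_1,\dots,p_N\}$ is closed under~$\op$. It follows that $N=2^d$ with $d\le n$, and that $r\mapsto p_r$ embeds $A_d$ in~$A_n$. As $d\le F(k)$, we have $1^{[k+1]}=2^d$ in~$A_d$, whence $p^{[k+1]}=p_N=e$.
\end{proof}

\section{What cocycles record}
\label{S:Coc}

We think of $\vec a=(a_1,\dots,a_m)$ as colours put on the strands of a positive braid. At each crossing, one strand \emph{acts} on the other: it keeps its colour~$a$, while the colour $b$ of the other becomes $a\op b$. Three observations will be used throughout.
\begin{itemize}
\item The product $a_1\circ\dots\circ a_m$ is invariant.
\item The valuation of the colour never decreases along a strand, by Lemma~\ref{L:Val}.
\item A strand coloured $e$ keeps this colour and changes no other colour.
\end{itemize}

Let us recall the invariants of \cite[Section~2]{DL}. A $2$-cocycle $\phi$ gives the weight $\phi(a_i,a_{i+1})$ to a crossing $\sigma_i$ with incoming colours~$\vec a$. For a $3$-cocycle, one also fixes $d$ in~$A_n$, defines region colours by
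$$d_m=d,\qquad d_{j-1}=a_j\op d_j,$$
and uses the weight $\phi(a_i,a_{i+1},d_{i+1})$. In both cases, the invariant is the sum of the weights. Let $M(\vec a)$ be the multiset of the colours~$a_j$, and $M(\vec a,d)$ the multiset of the pairs $(a_j,d_j)$, for $1\le j\le m$.

\begin{lemm}
\label{L:Coc}
Fix $\vec a$ in~$A_n^m$ and $d$ in~$A_n$. Two positive braids $\beta,\beta'$ have the same $2$-cocycle invariants at~$\vec a$ if and only if they have the same length and $M(\vec a\act\beta)=M(\vec a\act\beta')$. They have the same $3$-cocycle invariants at $(\vec a,d)$ if and only if they have the same length and $M(\vec a\act\beta,d)=M(\vec a\act\beta',d)$.
\end{lemm}

\begin{proof}
By \cite[Theorem~A]{DL}, every $2$- or $3$-cocycle of~$A_n$, with values in any abelian group, is the sum of a constant and a coboundary. A constant $c$ contributes $c$ times the length. The coboundaries are
\begin{align*}
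\partial\theta(x,y)&=\theta(x\op y)-\theta(y),\\
\partial\theta(x,y,z)&=\theta(x\op y,x\op z)+\theta(x,z)-\theta(x,y\op z)-\theta(y,z).
\end{align*}
In each case, the weight of a crossing is the change it causes in the sum of $\theta$ over the relevant multiset. So the invariant is the sum of $\theta$ over the output multiset, minus its sum over the input multiset. This proves one direction. For the other, take the constant~$1$, and let $\theta$ range over the indicator functions of points.
\end{proof}

In particular, $A_n$ fails to separate two positive braids exactly when they have the same length and act in the same way on~$A_n^m$.

\section{Large tables separate braids}
\label{S:Sep}

In the Dehornoy order, $\beta<\beta'$ means that $\beta^{-1}\beta'$ is represented by a word in which the generator of least index occurs with positive exponents only. We need the following sharper form of the comparison property. It expresses that handle reduction terminates and never leaves the set of divisors of~$\Delta^\ell$.

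\begin{prop}[Dehornoy \cite{D97}, see also {\cite[Chapter~V]{DDRW}}]
\label{P:Handle}
Let $\beta<\beta'$ be left divisors of~$\Delta^\ell$. There exist an index $i$ and a sequence of left divisors of~$\Delta^\ell$, going from $\beta$ to~$\beta'$, in which each step is a right multiplication by~$\sigma_i$ or by some $\sigma_j^{\pm1}$ with $j>i$, and at least one step is of the first kind.
\end{prop}

The point is then to keep the colour $e$ away from such a sequence.

\begin{lemm}
\label{L:Bound}
If $\gamma$ is a left divisor of~$\Delta^\ell$, every entry of $\one\act\gamma$ has valuation at most $F(m\ell)$.
\end{lemm}

\begin{proof}
Since valuations do not decrease along strands, it is enough to treat $\gamma=\Delta^\ell$. Using $\Delta=(\sigma_1\cdots\sigma_{m-1})(\sigma_1\cdots\sigma_{m-2})\cdots\sigma_1$ and $(LD)$, one finds that the entries of $\vec a\act\Delta$ are the elements $(a_1\circ\dots\circ a_{j-1})\op a_j$. Put $p=a_1\circ\dots\circ a_m$. By~\eqref{E:Factor}, if all entries of $\vec a$ have valuation at most~$i$, then all entries of $\vec a\act\Delta$ have valuation at most $\hat p(i)$. When we start from~$\one$, the invariant product $p$ satisfies $\hat p=\hat1^{\,m}$. After $\ell$ half-twists, the valuations are therefore at most $\hat1^{\,m\ell}(0)$, and \eqref{E:F} concludes.
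\end{proof}

\begin{proof}[Proof of Theorem~A\textup{(i)}]
Let $\beta<\beta'$ be left divisors of~$\Delta^\ell$, and follow $\one\act\gamma$ as $\gamma$ runs through the sequence of Proposition~\ref{P:Handle}. These tuples are defined because each $\gamma$ is positive. By Lemma~\ref{L:Bound}, none of them contains~$e$. A step $\sigma_j^{\pm1}$ with $j>i$ leaves the first $i$ entries unchanged. A step $\sigma_i$ leaves the first $i-1$ entries unchanged, and replaces the $i$th entry $c$ with some $c\op c'$, which is a larger integer since $c\ne e$. So $\one\act\beta$ is lexicographically smaller than $\one\act\beta'$.

By Lemma~\ref{L:Coc}, it remains to show that $\vec b=\one\act\beta$ can be recovered from the multiset $M(\vec b,1)$. We claim that the region colours $d_1,\dots,d_m$ are pairwise distinct. Assume $d_i=d_j$ with $i<j$, and put
$$u=b_{i+1}\circ\dots\circ b_j,\qquad w=b_{j+1}\circ\dots\circ b_m,$$
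with $w=e$ for $j=m$. Then $(u\circ w)\op1=d_i=d_j=w\op1$, hence $u\circ w=w$. Let $r=v(u)$, so that $\hat u$ fixes $\hat w(r)$. As $\hat w(r)\ge v(u)$, Lemma~\ref{L:Val}(ii) forces $\hat w(r)=n$.

On the other hand, Lemmas~\ref{L:Val}(iv) and~\ref{L:Bound} give $r\le F(m\ell)$. As $w$ is a right factor of $1\circ\dots\circ1$, with $m$ factors, \eqref{E:Factor} and~\eqref{E:F} give
$$\hat w(r)\le\hat1^{\,m}(F(m\ell))=F(m(\ell+1))<n.$$
This contradiction proves the claim.

Now $d_m=1$ is known. If $d_j$ is known, exactly one pair in $M(\vec b,1)$ has second entry~$d_j$. It gives $b_j$, and hence $d_{j-1}$. So the multiset determines~$\vec b$.
\end{proof}

\begin{rema}
If $F$ is finite everywhere, the tables also compute the order on the whole braid group. Indeed, given two braids $\beta,\beta'$, one can choose $k$ and $\ell$ so that $\Delta^{2k}\beta$ and $\Delta^{2k}\beta'$ are left divisors of~$\Delta^\ell$, and the order is invariant under left multiplication.
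\end{rema}

A $2$-cocycle does not see the positions of the output colours. We make up for this by varying the input.

\begin{prop}
\label{P:Two}
If $\pi_n(1)$ tends to infinity, any two distinct braids of~$B_m^+$ are distinguished by a $2$-cocycle invariant of some Laver table.
\end{prop}

\begin{proof}
Assume that $\beta$ and $\beta'$ have the same $2$-cocycle invariants. By Lemma~\ref{L:Coc}, their output multisets agree for every table and every input.

Colour two strands with~$1$ and all the others with~$e$. If these two strands cross $r$ times, the output consists of the entries of $(1,1)\act\sigma_1^r$ and of copies of~$e$. For $n$ large, Lemma~\ref{L:Bound} shows that the former are different from~$e$. The first entry of $(1,1)\act\sigma_1^r$ then increases strictly with~$r$, and it is the larger of the two. So the multiset determines~$r$. Thus any two strands cross equally often in $\beta$ and in~$\beta'$, and the two braids have the same permutation.

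Let $S$ be the free $(LD)$-structure on one generator. We use two known results. First, $\beta\mapsto\vec a\act\beta$ is injective on $B_m^+$ for every $\vec a$ in~$S^m$, see~\cite{D94}. Second, if $\pi_n(1)$ tends to infinity, distinct elements of $S$ have distinct images in~$A_n$ for all large~$n$, see \cite{DJ} or \cite[Chapter~X]{Dbook}. The second result gives $M(\vec a\act\beta)=M(\vec a\act\beta')$ for every $\vec a$ in~$S^m$.

There is a function $h$ on $S$ that vanishes on the generator and satisfies $h(a\op b)=h(b)+1$. Let $K$ exceed the lengths of $\beta$ and~$\beta'$, and choose $a_j$ with $h(a_j)=jK$. The output colour $b$ of the $j$th strand is characterized by $jK\le h(b)<(j+1)K$, so it is the same for $\beta$ and~$\beta'$. As the permutations agree, we get $\vec a\act\beta=\vec a\act\beta'$, whence $\beta=\beta'$.
\end{proof}

\section{Full twists saturate small tables}
\label{S:Sat}

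On two strands, repeated twisting is known to turn one of the colours into~$e$ eventually. This goes back to Laver~\cite{Lav}, and Van Name~\cite{VN} bases his generalizations of the tables on it. We need a version with a bound that is independent of the colours and of the number of strands.

\begin{prop}
\label{P:Sat}
Assume $n\le F(k)+1$. Let $\vec a$ belong to~$A_n^m$, put $p=a_1\circ\dots\circ a_m$, and let $h$ be the least index for which $v(a_h)$ is minimal. Then
$$\vec a\act\Delta^{2k+2}=(e,\dots,e,p,e,\dots,e),$$
with $p$ in position~$h$.
\end{prop}

\begin{proof}
We may assume $v(a_h)<n$. Put $\kappa_j=\hat p^{\,j}(v(p))$, so that $\kappa_0=v(a_h)$ by Lemma~\ref{L:Val}(iv). We write $\Delta^2=\rho^m$ with $\rho=\sigma_1\cdots\sigma_{m-1}$, and note the formula
$$(c_1,\dots,c_m)\act\rho=(c_1\op c_2,\dots,c_1\op c_m,c_1).$$
Call the strand that starts in position $h$ the \emph{leader}. Once in each full twist, the leader is in first position at the start of a factor~$\rho$, and it then acts on all other strands. Call this its \emph{turn}. Let $\delta_j$ be the least valuation of the other strands just after the $j$th turn. We prove
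\begin{equation}
\label{E:Delta}
\delta_j\ge\min(n,\kappa_{j-1}+1)
\end{equation}
by induction on $j\ge1$.

Just before a turn, let $c$ be the colour of the leader and $q$ the product of the other colours. Then $p=c\circ q$, and the least valuation of the other strands is $\delta=v(q)$. Just after the turn, this least valuation is $\hat c(\delta)$.

Before its first turn, the leader is acted on only by strands that start in positions less than~$h$. Their valuations exceed~$\kappa_0$, so $v(c)=\kappa_0$ by Lemma~\ref{L:Val}(ii). Since $\delta\ge\kappa_0$, we obtain $\delta_1\ge\hat c(\kappa_0)\ge\kappa_0+1$.

Now consider turn number $j+1$, where $\delta\ge\delta_j$. If $\delta=n$, then $\delta_{j+1}=n$. Otherwise \eqref{E:Delta} gives $v(q)=\delta>\kappa_{j-1}$, so $\hat q$ fixes~$\kappa_{j-1}$, and
$$\kappa_j=\hat p(\kappa_{j-1})=\hat c(\hat q(\kappa_{j-1}))=\hat c(\kappa_{j-1}).$$
By Lemma~\ref{L:Val}(iii), we get $\delta_{j+1}\ge\hat c(\kappa_{j-1}+1)\ge\min(n,\kappa_j+1)$. This proves~\eqref{E:Delta}.

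Lemma~\ref{L:Slow} gives $\kappa_k\ge\min(n,F(k))\ge n-1$, so $\delta_{k+1}=n$. After $k+1$ full twists, all strands other than the leader therefore have colour~$e$. The leader is back in position~$h$, and its colour is~$p$ because the product is invariant.
\end{proof}

\begin{proof}[Proof of Theorem~A\textup{(ii)}]
On a tuple with at most one entry different from~$e$, a positive braid acts through its permutation. By Proposition~\ref{P:Sat}, the braids $\Delta^{2k+2}\beta$ and $\Delta^{2k+2}\beta'$ act in the same way on~$A_n^m$. They have the same length, so Lemma~\ref{L:Coc} applies.
\end{proof}

The lower bound on $N$ stated in the introduction follows, since $\Delta^{2k+2}\sigma_1^2$ and $\Delta^{2k+2}\sigma_2^2$ both divide $\Delta^{2k+4}$.

\begin{proof}[Proof of Corollary~B]
We saw in Section~\ref{S:Val} that (a) holds if and only if $F$ is finite everywhere. Every positive braid divides a power of~$\Delta$, so (a) implies (b) and (d) by Theorem~A(i). It implies (c) by Proposition~\ref{P:Two}. Each of (b), (c), (d) clearly implies~(e). Finally, if $F(k)$ is infinite, Theorem~A(ii) shows that no table separates $\Delta^{2k+2}\sigma_1^2$ from $\Delta^{2k+2}\sigma_2^2$. So (e) implies~(a).

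Assume~I3. Then (a) is true by~\cite{Lav}, and Peano arithmetic does not prove that $F$ is finite everywhere, by \cite[Theorem~1.1]{Qi}. The derivation of this finiteness from any of (a)--(e) uses only inductions on finite tables and braid words, and so can be carried out in Peano arithmetic. Hence none of these statements is provable there.
\end{proof}

\section{Closed braids}
\label{S:Link}

A colouring of the closure of~$\beta$ is a tuple $\vec a$ satisfying $\vec a\act\beta=\vec a$. We now list them all.

\begin{proof}[Proof of Theorem~C\textup{(i)}]
Consider a colouring. The valuation does not decrease along a component, and the component is closed, so the valuation is constant on it. Call a component \emph{active} if this valuation is less than~$n$. The other components are coloured $e$ throughout.

Suppose that a component $C$ acts on an active component~$C'$ at some crossing. The valuation of $C'$ does not change there, so Lemma~\ref{L:Val}(ii) gives $v(C)>v(C')$. In particular, an active component has no self-crossing. If two distinct components of a closed positive braid cross, each acts on the other, the number of crossings of either kind being their linking number. So two active components never cross.

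The active components thus form a set $I$ as in the statement. Each of them meets only strands coloured~$e$, so its colour is constant. Conversely, given such a set~$I$, we obtain a colouring by giving each member of $I$ any colour other than~$e$, and giving the colour $e$ to the other components. This proves the formula. If the closure is a knot and $m\ge2$, the only component crosses itself, so $I$ is empty.

For a colouring of the closure, the input and output tuples coincide. By the proof of Lemma~\ref{L:Coc}, a coboundary then has weight zero. So the weight of a cocycle is its constant part times the length of~$\beta$.
\end{proof}

\section{Deformations of the $R$-matrix}
\label{S:Def}

Let $n\ge1$ and put $z=2^n-1$. Let $\OO$ be a complete discrete valuation ring with uniformizer~$t$, for instance $K[[t]]$ for a field~$K$, and let $V$ be the free $\OO$-module with basis~$A_n$. Write $\ad_a$ for the linear extension of $b\mapsto a\op b$. Then $\ad_e$ is the identity, while $\ad_z$ is an idempotent of rank one, sending every basis vector to~$e$.

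A \emph{formal deformation} of~$R_0$ is an endomorphism $R$ of $V\otimes V$ with $R\equiv R_0\bmod t$. We assume that it satisfies the Yang--Baxter equation
$$R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}.$$
No assumption is made on the shape of the higher-order terms.

\begin{prop}
\label{P:Def}
The kernel of $R$ has rank at least $2^n-1$.
\end{prop}

The idea is that a strand coloured $z$ can be corrected so that it still keeps its colour at every crossing where it acts. This is close in spirit to the removal of off-diagonal terms by Eisermann~\cite{Eis2}, whose setting requires invertible left translations. We begin with the linear problem.

\begin{lemm}
\label{L:Inner}
Let $u\ne z$ belong to~$A_n$, and let $X$ be an endomorphism of~$V/tV$ such that $D=\ad_z\otimes X+X\otimes\ad_u$ commutes with~$R_0$. Then $X$ is a scalar multiple of $\ad_z-\ad_u$.
\end{lemm}

\begin{proof}
Write $X(1)=\sum_w\alpha_w w$. For $c$ in~$A_n$, we compute
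\begin{align*}
R_0D(1\otimes c)&=X(c)\otimes e+\sum\nolimits_w\alpha_w\,(w\op(u\op c))\otimes w,\\
DR_0(1\otimes c)&=e\otimes X(1)+X(1\op c)\otimes(u\op1).
\end{align*}
As $u\ne z$, we have $u\op1\ne e$. Comparing the coefficients of $e$ in the second tensor factor gives $X(c)+\alpha_e\,(u\op c)=\alpha_e\,e$. That is, $X=\alpha_e(\ad_z-\ad_u)$.
\end{proof}

\begin{lemm}
\label{L:Eigen}
There exist $y$ in~$V$ and an endomorphism $L$ of~$V$, with $y\equiv z$ and $L\equiv\ad_z$ modulo~$t$, such that $R(y\otimes b)=Lb\otimes y$ holds for every $b$ in~$V$. Moreover, $R$ commutes with $L\otimes L$.
\end{lemm}

\begin{proof}
Put $T=R_{23}R_{12}$, so that the Yang--Baxter equation reads $R_{12}T=TR_{23}$. Assume that, for some $k\ge1$, we have found $y\equiv z$ and $L\equiv\ad_z$ such that
\begin{equation}
\label{E:Approx}
R(y\otimes b)=Lb\otimes y+t^k\sum\nolimits_{u\ne z}X_ub\otimes u
\end{equation}
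holds for all~$b$, where the $X_u$ are endomorphisms of~$V$. For $k=1$ one can take $y=z$. Note that $y$ and the vectors $u\ne z$ form a basis of~$V$.

Put $D_u=\ad_z\otimes X_u+X_u\otimes\ad_u$. Using \eqref{E:Approx} twice, together with $R(u\otimes c)\equiv\ad_u(c)\otimes u\bmod t$, we find for $w$ in $V\otimes V$
$$T(y\otimes w)\equiv(L\otimes L)w\otimes y+t^k\sum\nolimits_{u\ne z}D_uw\otimes u\quad\bmod t^{k+1}.$$
Apply $R_{12}T=TR_{23}$ to $y\otimes w$ and compare the coefficients of $u$ in the third factor. This shows that $D_u$ commutes with $R_0$ modulo~$t$. By Lemma~\ref{L:Inner}, there are $\lambda_u$ in~$\OO$ with $X_u\equiv\lambda_u(\ad_z-\ad_u)\bmod t$.

Put $y'=y+t^k\sum_{u\ne z}\lambda_uu$. Modulo $t^{k+1}$, we obtain
$$R(y'\otimes b)\equiv Lb\otimes y+t^k\sum\nolimits_{u\ne z}(X_u+\lambda_u\ad_u)b\otimes u\equiv Lb\otimes y',$$
since $X_u+\lambda_u\ad_u\equiv\lambda_uL\bmod t$. So \eqref{E:Approx} holds with exponent $k+1$ for~$y'$ and for some $L'\equiv L\bmod t^{k+1}$. As $\OO$ is complete, these approximations converge to the required $y$ and~$L$.

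For the limit, we have $T(y\otimes w)=(L\otimes L)w\otimes y$ exactly. The relation $R_{12}T=TR_{23}$ then says that $R$ commutes with $L\otimes L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Def}]
Take $y$ and $L$ as in Lemma~\ref{L:Eigen}. Applying the commutation relation to $y\otimes b$ gives
\begin{equation}
\label{E:Key}
R(Ly\otimes Lb)=L^2b\otimes Ly.
\end{equation}
We have $Ly\equiv z\op z=e\bmod t$. So the maps $c\mapsto R(Ly\otimes c)$ and $c\mapsto c\otimes Ly$ both reduce modulo $t$ to the injective map $c\mapsto c\otimes e$. Hence both preserve the $t$-adic order of vectors, and \eqref{E:Key} yields $\ord(L^2b)=\ord(Lb)$ for every~$b$.

Modulo~$t$, the map $L$ is an idempotent of rank one. By Hensel's lemma, $V$ has an $L$-stable direct summand $V_0$ of rank $2^n-1$ such that $LV_0\subseteq tV_0$. If $b$ in~$V_0$ satisfied $Lb\ne0$, we would have $\ord(L^2b)>\ord(Lb)$. So $L$ vanishes on~$V_0$, and $R$ vanishes on $y\otimes V_0$.
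\end{proof}

\begin{proof}[Proof of Theorem~C\textup{(ii)}]
The first assertion is Proposition~\ref{P:Def}. Assume that, over an algebraically closed field~$K$, the matrix $R_0$ lies in the closure of the set of invertible solutions. Then the variety of all solutions contains an irreducible curve through~$R_0$ on which the determinant is not identically zero. Normalize this curve and complete it at a point above~$R_0$. We obtain a solution over $K[[t]]$ that reduces to~$R_0$ and has nonzero determinant, contradicting Proposition~\ref{P:Def}.
\end{proof}

\end{document}
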